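\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}

\begin{document}

\title{Heat flow, bounded variation and a sharp Liouville inequality on manifolds with integrable negative Ricci curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that several basic heat semigroup estimates of nonnegative Ricci curvature hold for bounded functions on every complete Riemannian manifold, up to an error which is linear in the $L^1$-norm of the negative part of the Ricci curvature. They include De Giorgi's monotonicity of the variation and the inequalities of Ledoux and Buser. We also obtain an inequality with optimal constant for the energy of bounded harmonic functions, which contains the Liouville theorems of Yau and Huber, and we show that total negative Ricci curvature is lower semicontinuous under uniform convergence of metrics.
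\end{abstract}

\section{Introduction}

A function of bounded variation can be recognized by letting it diffuse. In Euclidean space, De Giorgi's work \cite{DG} gives
\begin{equation}\label{dg}
\Var(f)=\lim_{t\to0+}\int|\nabla P_tf|,\qquad P_t=e^{t\Delta}.
\end{equation}
On a complete manifold $M$ of dimension $m$, this was proved in \cite{MPPP,CM} for Ricci curvature bounded from below. G\"uneysu and Pallara \cite{GP} proved it when the negative part $\Ric_-$ of the Ricci curvature is in the Kato class. Their argument rests on a pointwise bound for the heat flow of $1$-forms. Pointwise gradient bounds also lie behind stochastic completeness, Yau's Liouville theorem and Buser's inequality. Among the $L^p$-norms of $\Ric_-$, only those with $p>m/2$ are strong enough to produce such bounds.

The variation is an $L^1$-quantity, so one would like to assume only that the \emph{total negative Ricci curvature} $\|\Ric_-\|_1$ is finite. For surfaces this is the classical hypothesis of Huber \cite{Hu}. For $m\ge3$ it gives no pointwise control, because a neck of radius $r$ contributes only about $r^{m-2}$. By joining unit spheres through thin necks, one obtains complete manifolds with arbitrarily small $\|\Ric_-\|_1$, arbitrarily fast volume growth, and $\Ric_-$ outside the Kato class. We show that the heat semigroup estimates survive nevertheless.

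The main result, Theorem \ref{main}, contains the following statement.

\medskip
\emph{There is a numerical constant $C$ such that on every complete manifold, for all $T>0$ and all integrable $f$ with $0\le f\le1$,}
\begin{align*}
\frac1T\int_0^T\!\!\int_M\Big(|\nabla P_tf|-\frac3{\sqrt t}\Big)_+^2&\le C\|\Ric_-\|_1,\\
\|f-P_Tf\|_1&\le C\sqrt T\Var(f)+CT\|\Ric_-\|_1,\\
\Var(P_Tf)&\le\Var(f)+Cm\sqrt T\,\|\Ric_-\|_1.
\end{align*}

No volume bound, Sobolev inequality or smallness is assumed, and a bounded term may be added to $\Ric_-$. In particular, if $\Ric_-\in L^p$ for \emph{any} $p\in[1,\infty]$, then $M$ is stochastically complete and \eqref{dg} holds for all bounded integrable $f$.

In the stationary case we find the best constant (Theorem \ref{liou}).

\medskip
\emph{If $M$ is complete and $\|\Ric_-\|_1<\infty$, then every bounded harmonic function satisfies}
\[
\int_M|\nabla h|^2\le\frac{m-2}{4(m-1)}\,(\sup h-\inf h)^2\int_M\Ric_-.
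\]

The right hand side vanishes exactly in the cases where the theorems of Yau ($\Ric\ge0$) and Huber ($m=2$) force $h$ to be constant, or where $h$ is constant to begin with. Finally, Theorem \ref{lsc} shows that $\|\Ric_-\|_1$, like the variation of a function, is lower semicontinuous, here under $C^0$-convergence of metrics.

The obstacle in all three results is the term $\Ric(\nabla u,\nabla u)$ of Bochner's formula, which an $L^1$-bound does not control. We avoid it by solving a nonlinear equation $\partial_tu=\dv z$ whose flux $z$ is essentially bounded, and equals $\nabla u$ where $\nabla u$ is not too large. Bochner's formula for $z$ then has an integrable curvature term. It shows that the set where the equation differs from the heat equation has parabolic capacity at most of order $T\|\Ric_-\|_1$. This allows us to return to the linear flow.

Section \ref{gen} collects notation and general facts. Section \ref{heat} contains the main theorem, its consequences and its proof. Sections \ref{harm} and \ref{semi} treat harmonic functions and lower semicontinuity. The standard facts on quasilinear equations that we use are recorded in an appendix.

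\section{Setting and general facts on the variation and on Bochner's formula}\label{gen}

Except in Section \ref{semi}, $M$ is a smooth, connected, geodesically complete Riemannian manifold without boundary, of dimension $m\ge2$. Functions are real-valued and integrals refer to the volume measure. We write $\rho(x)$ for the smallest eigenvalue of the Ricci tensor at $x$, and put
\[
\Ric_-:=(-\rho)_+,\qquad A_K:=\int_M(\Ric_--K)_+\quad(K\ge0).
\]
Thus $A_K<\infty$ for some $K$ if and only if $\Ric_-\in L^1+L^\infty$. The letter $C$ denotes numerical constants.

By completeness there are $\eta_j\in C_c^\infty(M)$ with $0\le\eta_j\le1$ and $\|\nabla\eta_j\|_\infty\to0$, such that on each compact set $\eta_j=1$ for large $j$. We fix such a sequence.

For $f\in L^1_{\rm loc}$, let $\Var(f)$ be the supremum of $\int f\dv Z$ over smooth compactly supported vector fields with $|Z|\le1$. It is subadditive and lower semicontinuous under distributional convergence, and it equals $\|\nabla f\|_1$ for smooth $f$.

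\begin{Lemma}\label{appr}
Let $f\in L^1(M)$.

\emph{a)} There are $f_k\in C_c^\infty(M)$ with $f_k\to f$ in $L^1$ and $\Var(f_k)\to\Var(f)$. If $0\le f\le1$, one can take $0\le f_k\le1$.

\emph{b)} One has $\Var(\min\{f_+,1\})\le\Var(f)=\Var(f_+)+\Var(f_-)$.
\end{Lemma}

\begin{proof}
The first claim is the approximation theorem of \cite[Section 2]{GP}; see also \cite[Proposition 1.4]{MPPP}. For the second, compose $f_k$ with a smooth $1$-Lipschitz function $\mathbb R\to[0,1]$ that vanishes at $0$ and is uniformly close enough to $r\mapsto\min\{r_+,1\}$. Part b) is clear for smooth functions and follows in general from a) and lower semicontinuity.
\end{proof}

For arbitrary smooth vector fields $y,z$, the Ricci identity gives
\begin{equation}\label{boch}
\la y,\nabla\dv z\ra=\dv(\nabla_yz)-\tr(\nabla y\circ\nabla z)-\Ric(y,z).
\end{equation}
A \emph{profile} is a smooth nondecreasing function on $[0,\infty)$ which is linear (possibly zero) near $0$. Given a smooth function $u$, we always write
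\[
q=|\nabla u|,\qquad\nu=\nabla u/q.
\]
Given also profiles $b,c$, we write
\[
y=c(q)\nu,\qquad z=b(q)\nu,\qquad D=\tr(\nabla y\circ\nabla z).
\]
The fields $y,z$ are smooth. Where $q>0$, split $H=\Hess u$ into the number $H_0=H(\nu,\nu)$, the vector $H_1=H\nu-H_0\nu$, and the restriction $H_2$ of $H$ to $\nu^\perp$. Then $\nabla q=H_0\nu+H_1$.

\begin{Lemma}\label{alg}
One has $D\ge0$, and where $q>0$,
\begin{equation}\label{D}
D=c'b'H_0^2+\frac{c'b+cb'}q|H_1|^2+\frac{cb}{q^2}|H_2|^2,\qquad
\dv z=b'H_0+\frac bq\tr H_2.
\end{equation}
If $b$ is concave and $c^2\le Lq^2c'$, then $|\nabla_yz|^2\le L\,qb\,D$.
\end{Lemma}

\begin{proof}
We have $\nabla z=\mathcal B\circ H$, where $\mathcal B$ is multiplication by $b'$ on $\mathbb R\nu$ and by $b/q$ on $\nu^\perp$. The same holds for $y$ with $c$ in place of $b$. This gives \eqref{D}, while $D=c'(0)b'(0)|H|^2$ where $q=0$. Moreover $\nabla_yz=c(b'H_0\nu+\frac bqH_1)$. Since $b'\le b/q$,
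\[
|\nabla_yz|^2\le c^2\frac bq\Big(b'H_0^2+\frac bq|H_1|^2\Big)\le L\,qb\,D.\qedhere
\]
\end{proof}

We fix a concave profile $\beta$ with $\beta(s)=s$ on $[0,3]$, $\beta(\infty)=5$, and $\beta'(s)$ a positive multiple of $s^{-2}$ for large $s$. Let $B(s)=\int_0^s\beta$. Then
\begin{equation}\label{beta}
\beta^2\le Cs^2\beta',\qquad s\,(5-\beta(s))\le C,\qquad\min\{s,1\}^2\le2B(s)\le s^2.
\end{equation}

\section{The heat semigroup estimates}\label{heat}

\begin{Theorem}\label{main}
Let $K\ge0$ and $A:=A_K<\infty$. Let $T>0$ with $KT\le1$, and let $f:M\to[0,1]$ be a Borel function.

\emph{a)} One has
\[
\int_0^T\!\!\int_M\Big(|\nabla P_tf|-\frac3{\sqrt t}\Big)_+^2\,dt\le CTA.
\]

\emph{b)} If $f\in L^1$, then $\|f-P_Tf\|_1\le C\big(\sqrt T\Var(f)+TA\big)$.

\emph{c)} If $f\in L^1$, then
\[
\Var(P_Tf)\le e^{2KT}\Big(\min\Big\{\Var(f),\,\frac{Cm\|f\|_1}{\sqrt T}\Big\}+Cm\sqrt T\,A\Big).
\]
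\end{Theorem}

\begin{Remark}
For $A=0$ these estimates are classical: see \cite{BGL} for a), Ledoux \cite{Le} for b), and \cite{MPPP,CM} and the Li--Yau inequality for c). Comparison geometry with $\Ric_-\in L^p$, $p>m/2$, goes back to Gallot \cite{Ga}, who also gave counterexamples for smaller exponents, and to Petersen and Wei \cite{PW}. Gradient estimates and Buser's inequality under $L^p$ or Kato conditions can be found in \cite{DWZ,ZZ,CR,BG}.

Theorem \ref{main} does not contain the theorem of \cite{GP}, which allows unbounded $f$ and does not require $\Ric_-\in L^1+L^\infty$.

Gennaioli \cite{Ge} gives a stochastically incomplete weighted manifold on which \eqref{dg} fails for complements of bounded sets. That preprint also states \eqref{dg} for compactly supported $f$ on all complete weighted manifolds. We do not use this statement. By the proof of Corollary \ref{cor1} b) it forces stochastic completeness, so some hypothesis is needed even for such $f$.

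Several ingredients of our proof are borrowed. Flux-limited diffusions appear in \cite{Ro}. Integrating an identity like \eqref{boch} for the flux of a quasilinear equation is the method of Cianchi and Maz'ya \cite{CMa}. The function $\Phi$ below is a version of Bernstein's auxiliary function, and Lemma \ref{fisher} adapts the familiar decay estimate for the Fisher information \cite{BGL}. The duality in the proof of b) is Ledoux's.
\end{Remark}

We first record some consequences.

\begin{Corollary}\label{cor1}
Assume $\Ric_-\in L^1+L^\infty$.

\emph{a)} Formula \eqref{dg} holds for every $f\in L^1\cap L^\infty$.

\emph{b)} $M$ is stochastically complete.
\end{Corollary}

\begin{proof}
a) Lower semicontinuity gives $\Var(f)\le\liminf\Var(P_tf)$. For the converse, apply Theorem \ref{main} c) to $f_\pm/\|f\|_\infty$ and use Lemma \ref{appr} b).

b) Let $0\le f\in C_c^\infty(M)$, $f\ne0$. By a), for small $T$,
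\[
\Big|\int\eta_j(f-P_Tf)\Big|\le\|\nabla\eta_j\|_\infty\int_0^T\Var(P_tf)\,dt\longrightarrow0.
\]
Hence $\int f\,(1-P_T1)=0$. The strong maximum principle and the semigroup law give $P_t1=1$ for all $t$.
\end{proof}

The next statement reduces to Buser's inequality \cite{Bu}, in Ledoux's dimension-free form, when $A_K=0$.

\begin{Corollary}
Let $M$ be closed, with first positive eigenvalue $\lambda_1$. Let $0<\vol(E)\le\frac12\vol(M)$ and $h_E=\Var(1_E)/\vol(E)$. Then for every $K\ge0$,
\[
\lambda_1\le C\Big(\sqrt K\,h_E+h_E^2+\frac{A_K}{\vol(E)}\Big).
\]
\end{Corollary}

\begin{proof}
Take $T=1/(\lambda_1+K)$. By the spectral theorem,
\[
\|1_E-P_T1_E\|_1=2\int_E(1-P_T1_E)\ge(1-e^{-\lambda_1T})\vol(E)\ge\tfrac12\lambda_1T\vol(E).
\]
So Theorem \ref{main} b) gives $\lambda_1\le C(h_E\sqrt{\lambda_1+K}+A_K/\vol(E))$, which implies the claim.
\end{proof}

The proof of Theorem \ref{main} requires three lemmas on a nonlinear flow. Fix $K,T,A$ as in the theorem and $f\in C_c^\infty(M)$ with $0\le f\le1$. Put $V=(\Ric_--K)_+$, so that $\Ric\ge-K-V$ and $\int V=A$. Choose $\sigma\in(0,T/2]$ with $\sigma\|\nabla f\|_\infty^2\le2$, and $\eps_j\in(0,\frac12)$ with
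\begin{equation}\label{epsj}
\eps_j\Big(1+\int\eta_j^4V^2\Big)\longrightarrow0.
\end{equation}
We suppress the index $j$. The symbol $o(1)$ refers to $j\to\infty$, and $C_*$ denotes constants which may depend on everything except $j$. We abbreviate $\iint=\int_0^T\int_M$ and $\Box=\partial_t-\Delta$. Set
\[
\tau=t+\sigma,\qquad s=\sqrt\tau\,q,\qquad b=(1-\eps)\frac{\beta(s)}{\sqrt\tau}+\eps q,\qquad c=\sqrt\tau\,\beta(s).
\]
For fixed $t$, both $b$ and $c$ are concave profiles in $q$. Moreover $b=q$ if $s\le3$, and
\[
\max\{\beta(s)/\sqrt\tau,\ \eps q\}\le b\le\min\{q,\ 5/\sqrt\tau+\eps q\}.
\]
Let $u$ be the solution of
\[
\partial_tu=\dv z,\qquad u(0)=f,
\]
given by Proposition \ref{par}. It satisfies $0\le u\le1$, $\|u(t)\|_1\le\|f\|_1$ and $\iint qb\le C_*$. In particular $\iint(u^2+b^2+\eps q^2)\le C_*$. By \eqref{epsj} and the Cauchy--Schwarz inequality, $\iint\eta^2V\eps q=o(1)$. Since $10\sqrt{T+\sigma}\le13\sqrt T$, we obtain
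\begin{equation}\label{Vb}
\iint\eta^2Vb\le13\sqrt T\,A+o(1),\qquad\iint\eta^2Vcb\le25\,TA+o(1).
\end{equation}
Call a vector field $X$ \emph{negligible} if $|X|\le C_*(\sqrt{qbD}+qb+ub)$. For such a field,
\begin{equation}\label{negl}
\iint\eta|\nabla\eta||X|\le C_*\|\nabla\eta\|_\infty\Big(1+\Big(\iint\eta^2D\Big)^{1/2}\Big).
\end{equation}
By \eqref{beta} and Lemma \ref{alg}, $\nabla_yz$ is negligible.

The first lemma is the capacity estimate for the set $\{s\ge3\}$, outside which $u$ solves the heat equation.

\begin{Lemma}\label{cap}
\emph{a)} One has $\iint\eta^2D\le C_*$. Hence the left side of \eqref{negl} is $o(1)$ for every negligible $X$.

\emph{b)} There are a smooth function $\theta:[0,T]\times M\to[0,1]$ and a function $W\ge0$ such that $\theta(0)=0$, $\operatorname{supp}(1-\theta)\subset\{s<3\}$, $|\nabla\theta|^2\le CW\theta(1-\theta)$, and
\[
\int\eta^2\theta(T)+\iint\eta^2\big(W+|\Box\theta|\big)\le CTA+o(1).
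\]
\end{Lemma}

\begin{proof}
Let $\Phi=B(s)+u^2$. We have
\[
\partial_tB(s)=\frac{s\beta(s)}{2\tau}+\la y,\nabla\dv z\ra,\qquad\partial_tu^2=\dv(2uz)-2qb.
\]
Here $s\beta(s)/\tau\le qb$ and $Kcb\le K\tau qb\le\frac32qb$. So \eqref{boch} gives
\begin{equation}\label{Phi}
\partial_t\Phi\le\dv X-D+Vcb,\qquad X:=\nabla_yz+2uz.
\end{equation}
The field $X$ is negligible and $\int\Phi(0)<\infty$. Integrating \eqref{Phi} against $\eta^2$ and using \eqref{Vb} and \eqref{negl} proves a).

For b), note that $\Phi(0)\le2$. Where $\Phi\le4$ we have $s<3$, because $B(3)=9/2$. On $\{s<3\}$ we have $z=\nabla u$ and $y=\tau\nabla u$, so that $X=\nabla\Phi$.

Let $\Psi$ be the $C^{1,1}$ function which vanishes on $(-\infty,2]$ and has $\Psi''=\frac121_{[2,4]}$. Thus $0\le\Psi'\le1$. Put $W=1_{\{2\le\Phi\le4\}}|\nabla\Phi|^2$. Multiplying \eqref{Phi} by $\Psi'(\Phi)$ gives
\[
\partial_t\Psi(\Phi)\le\dv(\Psi'(\Phi)X)-\tfrac12W+Vcb.
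\]
By a) and \eqref{Vb}, it follows that $\iint\eta^2W\le50\,TA+o(1)$.

Now let $\theta=\sin^2\xi(\Phi)$, where $\xi$ is a fixed smooth nondecreasing function equal to $0$ on $(-\infty,2]$ and to $\pi/2$ on $[4,\infty)$. The pointwise claims are immediate. Since $\Box\Phi\le Vcb$ on $\{\Phi\le4\}$, we also have $\Box\theta\le C(Vcb+W)$.

On $\{\Phi\ge2\}$ we have $s\ge\sqrt2$, hence $qb\ge2/\tau$. This set therefore has space-time measure at most $C_*$, which gives $\iint\eta|\nabla\eta||\nabla\theta|=o(1)$. Consequently $\iint\eta^2\Box\theta=\int\eta^2\theta(T)+o(1)$, and
\[
\int\eta^2\theta(T)+\iint\eta^2|\Box\theta|=2\iint\eta^2(\Box\theta)_++o(1)\le CTA+o(1).\qedhere
\]
\end{proof}

We can now compare $u$ with $v:=P_tf$.

\begin{Lemma}\label{comp}
For every $\delta>0$,
\[
\int\eta^2\big(|u-v|(T)-\delta\big)_++\iint\eta^2\Big(|\nabla v|-\frac3{\sqrt t}\Big)_+^2\le CTA+o(1).
\]
\end{Lemma}

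\begin{proof}
Let $(\zeta,\phi)$ be one of the pairs $(\theta,v)$ and $(1-\theta,u-v)$. In both cases $|\phi|\le1$, $\iint\phi^2\le C_*$, $\Box\phi=0$ near $\operatorname{supp}\zeta$, and $\zeta\phi=0$ at $t=0$.

Put $\Lambda(r)=\sqrt{\delta^2+r^2}-\delta+r^2$. For $|r|\le1$,
\[
(|r|-\delta)_+\le\Lambda\le2,\qquad|\Lambda'|\le3,\qquad\Lambda''\ge2,\qquad\Lambda+|\Lambda'|\le C_*|r|.
\]
Since $|\nabla\zeta|^2\le CW\zeta$,
\begin{align*}
\Box(\zeta\Lambda(\phi))&=\Lambda\,\Box\zeta-\zeta\Lambda''|\nabla\phi|^2-2\Lambda'\la\nabla\zeta,\nabla\phi\ra\\
&\le2|\Box\theta|+CW-\zeta|\nabla\phi|^2.
\end{align*}
Integrate against $\eta^2$. The term containing $\nabla\eta$ is at most
\[
2\iint\eta|\nabla\eta||\nabla(\zeta\Lambda(\phi))|\le C_*\|\nabla\eta\|_\infty\Big(\iint\eta^2\big(W+\zeta|\nabla\phi|^2\big)\Big)^{1/2},
\]
and can be absorbed. Lemma \ref{cap} yields
\[
\int\eta^2\zeta\Lambda(\phi)(T)+\iint\eta^2\zeta|\nabla\phi|^2\le CTA+o(1).
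\]
It remains to observe that $(|u-v|-\delta)_+\le\theta+(1-\theta)\Lambda(u-v)$ and
\[
\Big(|\nabla v|-\frac3{\sqrt t}\Big)_+^2\le\theta|\nabla v|^2+(1-\theta)|\nabla(u-v)|^2.
\]
The last inequality holds because $|\nabla u|\le3/\sqrt t$ wherever $\theta<1$.
\end{proof}

The third lemma controls the variation of $u$.

\begin{Lemma}\label{fisher}
For every compact $\Omega\subset M$,
\[
\limsup_{j\to\infty}\int_\Omega|\nabla u(T)|\le e^{2KT}\Big(\min\Big\{\Var(f),\frac{3m\|f\|_1}{\sqrt T}\Big\}+13\sqrt T\,A\Big).
\]
\end{Lemma}

\begin{proof}
Let $0<\lambda\le T^{-1/2}$ and $0<\delta\le\frac12$. Choose a concave profile $\gamma$ with $\gamma(p)=p$ near $0$ and $\gamma(p)=\lambda/2$ for $p\ge\lambda$. Let $\Gamma(p)=\int_0^p\gamma$ and
\[
\bar u=u+\delta,\quad p=q/\bar u,\quad G=\bar u\,\Gamma(p),\quad Y=\gamma(p)\nu,\quad G_u=\Gamma(p)-p\gamma(p).
\]
Then
\begin{equation}\label{G}
\tfrac\lambda2(q-\lambda\bar u)\le G\le\tfrac\lambda2q,\qquad G\le\la Y,\nabla u\ra\le2G.
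\end{equation}
We have $\partial_tG=G_u\dv z+\la Y,\nabla\dv z\ra$. So by \eqref{boch},
\[
\partial_tG=\dv X_1-Q-\Ric(Y,z),
\]
where $X_1=G_uz+\nabla_Yz$ and $Q=\la\nabla G_u,z\ra+\tr(\nabla Y\circ\nabla z)$. Since $|Y|\le C_*\min\{q,1\}\le C_*\min\{b,c\}$ and $|G_u|\le C_*q$, the fields $X_1$ and $uY$ are negligible.

We claim that $Q\ge\bar u(\dv Y)^2/m$. As $\sqrt\tau\lambda\bar u<3$, every point falls under one of the following two cases.

\emph{Case $s<3$.} Let $\ell=\log\bar u$ and $S=\Hess\ell$. Then $z=\bar u\nabla\ell$ and $\nabla z=\bar u(S+\nabla\ell\otimes\nabla\ell)$. Also $\nabla Y=\mathcal C\circ S$, where $0\le\mathcal C\le1$ is the Hessian of $\Gamma(|\cdot|)$ at $\nabla\ell$, and $\la\nabla G_u,z\ra=-\bar u\la\mathcal CS\nabla\ell,\nabla\ell\ra$. Hence $Q=\bar u\tr(\mathcal CS^2)$. The claim follows from $(\tr\mathcal CS)^2\le\tr\mathcal C\cdot\tr(\mathcal CS^2)$.

\emph{Case $q>\lambda\bar u$.} Here $G_u$ is locally constant and $Y=\frac\lambda2\nu$. Monotonicity of the profile $b$ gives $b\ge\lambda\bar u$. By \eqref{D},
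\[
Q\ge\frac{\lambda b}{2q^2}|H_2|^2\ge\frac{2b}{\lambda m}(\dv Y)^2\ge\frac{\bar u}m(\dv Y)^2.
\]

Since $|Y|b\le\la Y,\nabla u\ra\le2G$, we conclude that
\begin{equation}\label{Gin}
\partial_tG\le\dv X_1-\frac{\bar u}m(\dv Y)^2+2KG+\frac\lambda2Vb.
\end{equation}
Integrating against $e^{-2Kt}\eta^2$ gives
\begin{equation}\label{G1}
e^{-2KT}\int\eta^2G(T)\le\frac\lambda2\big(\Var(f)+13\sqrt T\,A\big)+o(1).
\end{equation}
Next, \eqref{G} and $u^2/\bar u\le u$ give
\[
2tG\le\dv(2tuY)-2tu\dv Y\le\dv(2tuY)+\frac{t^2\bar u}m(\dv Y)^2+mu.
\]
So integrating \eqref{Gin} against $t^2e^{-2Kt}\eta^2$ gives
\begin{equation}\label{G2}
e^{-2KT}\int\eta^2G(T)\le\frac{m\|f\|_1}T+\frac\lambda2\cdot13\sqrt T\,A+o(1).
\end{equation}
Finally, by \eqref{G}, for large $j$,
\[
\int_\Omega q(T)\le\frac2\lambda\int\eta^2G(T)+\lambda\|f\|_1+\lambda\delta\vol(\Omega).
\]
The function $u$ does not depend on $\lambda$ or $\delta$. Use \eqref{G1} with $\lambda\to0$ for the first bound, and \eqref{G2} with $\lambda=T^{-1/2}$ and $\delta\to0$ for the second.
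\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
a) For $f\in C_c^\infty(M)$, let $j\to\infty$ in Lemma \ref{comp}. In general choose $f_k\in C_c^\infty(M)$ with $0\le f_k\le1$ and $f_k\to f$ a.e. Then $P_tf_k\to P_tf$ locally smoothly for $t>0$, and Fatou's lemma applies.

b) Let $f\in C_c^\infty(M)$ with $0\le f\le1$, and let $a:M\to[0,1]$ be a weak$^*$ limit in $L^\infty$ of a subsequence of $u(T)$. By convexity, Lemma \ref{comp} (with $\delta\to0$) and Lemma \ref{fisher} give
\begin{equation}\label{dec}
\begin{gathered}
\|a-P_Tf\|_1\le CTA,\\
\Var(a)\le e^{2KT}\Big(\min\Big\{\Var(f),\frac{3m\|f\|_1}{\sqrt T}\Big\}+13\sqrt T\,A\Big).
\end{gathered}
\end{equation}
For $\varphi\in C_c^\infty(M)$ with $0\le\varphi\le1$,
\[
\Big|\int\varphi\,(f-u(T))\Big|=\Big|\iint\la\nabla\varphi,z\ra\Big|\le13\sqrt T\Var(\varphi)+o(1).
\]
By the symmetry of $P_T$ and \eqref{dec},
\[
\Big|\int f\,(\varphi-P_T\varphi)\Big|=\Big|\int\varphi\,(f-P_Tf)\Big|\le13\sqrt T\Var(\varphi)+CTA.
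\]
Taking the supremum over $f$ proves b) for $\varphi$. Lemma \ref{appr} gives the general case.

c) By Lemma \ref{appr} and weak$^*$ compactness, every integrable $f:M\to[0,1]$ admits a function $a:M\to[0,1]$ satisfying \eqref{dec}. We iterate this to remove the remainder.

Put $T_k=2^{-k}T$ and $t_k=T_1+\dots+T_k$. Start from $(a_0,r_0)=(f,0)$ or from $(a_0,r_0)=(0,f)$. Suppose that $P_{t_{k-1}}f=a_{k-1}+r_{k-1}$ with integrable terms and $0\le a_{k-1}\le1$. Then $|r_{k-1}|\le1$. Apply \eqref{dec} with time $T_k$ to $a_{k-1}$, $(r_{k-1})_+$ and $(r_{k-1})_-$, and call the resulting functions $a'$, $a^+$ and $a^-$. Define
\[
a_k=\min\{(a'+a^+-a^-)_+,1\},\qquad r_k=P_{t_k}f-a_k.
\]
Truncation increases neither the variation nor the distance to the $[0,1]$-valued function $P_{t_k}f$. Hence $\|r_k\|_1\le CT_kA$ and
\[
\Var(a_k)\le e^{2KT_k}\Big(\Var(a_{k-1})+\frac{3m\|r_{k-1}\|_1}{\sqrt{T_k}}+39\sqrt{T_k}\,A\Big).
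\]
For $k\ge2$, the last two terms in the bracket are at most $Cm\sqrt{T_k}A$. Moreover $\sum T_k=T$ and $\sum\sqrt{T_k}\le3\sqrt T$. Therefore
\[
\Var(a_k)\le e^{2KT}\Big(\Var(a_0)+\frac{Cm\|r_0\|_1}{\sqrt T}+Cm\sqrt T\,A\Big).
\]
Since $a_k\to P_Tf$ in $L^1$, lower semicontinuity completes the proof.
\end{proof}

\section{The sharp Liouville inequality}\label{harm}

\begin{Theorem}\label{liou}
If $\Ric_-\in L^1(M)$, then every bounded harmonic function $h$ on $M$ satisfies
\[
\int_M|\nabla h|^2\le\frac{m-2}{4(m-1)}\,(\sup h-\inf h)^2\int_M\Ric_-.
\]
The constant is optimal in every dimension.
\end{Theorem}

\begin{Remark}\label{ex}
For $\Ric\ge0$ this is Yau's theorem for bounded harmonic functions \cite{Ya}. For $m=2$ it follows from Huber's theorem that a complete noncompact surface with integrable negative curvature is parabolic \cite{Hu}. Higher-dimensional versions of Huber's results, such as \cite{CH,MQ}, concern conformal compactification under $L^{m/2}$-type conditions. The factor $(m-2)/(m-1)$ comes from the computation behind Yau's refined Kato inequality.

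To see optimality for $m\ge3$, give $\mathbb R\times\mathbb S^{m-1}$ the metric $dx^2+\psi(x)^2g_{\mathbb S^{m-1}}$. Here $\psi$ is smooth and convex, $\psi=1+|x|$ for $|x|\ge\eps$, and $\psi''\le C/\eps$. Since $|\psi'|\le1$, we have $\Ric_-=(m-1)\psi''/\psi$. Let $h$ be the primitive of a multiple of $\psi^{1-m}$ with range $(0,1)$. It is harmonic, and as $\eps\to0$,
\begin{gather*}
\int\Ric_-=(m-1)|\mathbb S^{m-1}|\int\psi''\psi^{m-2}dx\longrightarrow2(m-1)|\mathbb S^{m-1}|,\\
\int|\nabla h|^2=|\mathbb S^{m-1}|\Big(\int\psi^{1-m}dx\Big)^{-1}\longrightarrow\frac{m-2}2|\mathbb S^{m-1}|.
\end{gather*}
The quotient tends to the constant of the theorem. In this example $\int\Ric_-^p\to0$ for every $p<1$. So the exponent $1$ cannot be lowered, either here or in Theorem \ref{main} a).
\end{Remark}

\begin{proof}[Proof of Theorem \ref{liou}]
By the remark we may assume $m\ge3$, and it remains to prove the inequality. Normalize $0\le h\le1$, and put $V=\Ric_-$, $A=\int V$ and $\alpha=\frac{m-2}{m-1}\ge\frac12$. The idea is to find a cut-off function $\theta$ of energy about $\alpha A$ outside which a competitor for $h$ is almost locally constant.

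\emph{1. The energy is finite.} By Corollary \ref{cor1} b), bounded solutions of the heat equation are determined by their initial values \cite[Theorem 8.18]{Gr}. So $P_th=h$. Theorem \ref{main} a), with $K=0$, gives
\[
\int_0^1\!\!\int_M\big(|\nabla h|-3/\sqrt{Tt}\,\big)_+^2\,dt\le CA.
\]
Letting $T\to\infty$ shows that $\nabla h\in L^2$.

\emph{2. An auxiliary equation.} Fix $\kappa\in(\alpha,1)$, $\delta\in(0,1)$ and $\lambda,N>0$. Take $\eps=\eps_j$ as in \eqref{epsj}. In this proof $C_*$ depends on neither $j$ nor $N$. Put
\[
r=\tfrac15\beta(q/\lambda),\qquad b=r+\eps q,\qquad c=\chi(r)\,r^{2\kappa-1},\qquad\theta=\frac{(r^\kappa-\delta)_+}{1-\delta}.
\]
Here $\chi$ is smooth and nondecreasing, vanishes near $0$, and equals $1$ where $r^\kappa\ge\delta$. Primes denote derivatives in $q$. We have $0\le c,\theta\le1$. Since $c'\ge(2\kappa-1)cr'/r$, \eqref{beta} gives $c^2\le C_*q^2c'$.

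Let $F_0(q)=\frac\lambda5B(q/\lambda)$ and $F(q)=F_0(q)+\eps q^2/2$, so that $F'=b$. Let $u$ minimize
\[
\int F(|\nabla u|)+\frac1{2N}\int(u-h)^2
\]
over $h+W^{1,2}(M)$. By Proposition \ref{ell}, $u$ is smooth, $0\le u\le1$, and $d:=\dv z=(u-h)/N$. Comparison with $h$ gives
\begin{equation}\label{en}
\int F(q)+\frac N2\int d^2\le\int F(|\nabla h|)\le C_*.
\end{equation}
Note that $qb+c^2+\theta^2\le C_*F(q)$, because $c$ and $\theta$ vanish for small $q$.

\emph{3. A pointwise inequality.} Consider a point with $r^\kappa>\delta$. Concavity gives $qr'\le r$, and hence $b'^2/b\ge r'^2/r$. By \eqref{D} and $|H_2|^2\ge(\tr H_2)^2/(m-1)$,
\[
D\ge r^{2\kappa-2}r'^2\big((2\kappa-1)H_0^2+2\kappa|H_1|^2\big)+\frac cb\,\frac{(d-b'H_0)^2}{m-1}.
\]
Furthermore,
\[
\sqrt{c/b}\;|d-b'H_0|\ge r^{\kappa-1}\big(r'|H_0|-|d|\big).
\]
Now $2\kappa-1+\frac1{m-1}=2\kappa-\alpha$ and $|\nabla r|^2=r'^2(H_0^2+|H_1|^2)$. The triangle inequality in $\mathbb R^3$ therefore gives
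\[
\sqrt{2\kappa-\alpha}\;r^{\kappa-1}|\nabla r|\le\sqrt D+r^{\kappa-1}|d|.
\]
Consequently, almost everywhere on $M$,
\begin{equation}\label{kato}
|\nabla\theta|\le\omega\sqrt D+C_*|d|,\qquad\omega:=\frac\kappa{(1-\delta)\sqrt{2\kappa-\alpha}}.
\end{equation}

\emph{4. The energy of $\theta$.} Integrate \eqref{boch} against $\eta^2$. We have
\[
-\Ric(y,z)\le V(1+\eps q),\qquad-\la y,\nabla d\ra\le c|\nabla h|/N.
\]
Using \eqref{epsj}, \eqref{en} and Lemma \ref{alg}, we obtain
\[
\int\eta^2D\le A+o(1)+\frac{C_*}N+C_*\|\nabla\eta\|_\infty\Big(\int\eta^2D\Big)^{1/2}.
\]
With \eqref{kato} and \eqref{en}, this implies
\begin{equation}\label{th}
\limsup_{j\to\infty}\|\eta\nabla\theta\|_2\le\omega\sqrt A+C_*N^{-1/2}.
\end{equation}

\emph{5. A competitor for $h$.} Let $\tilde u=(1-\theta)u+\theta/2$. It is locally Lipschitz, and $\|\tilde u-h\|_2$ is bounded independently of $j$ by \eqref{en}. Testing $\Delta h=0$ with $\eta^2(\tilde u-h)$ gives
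\[
\|\eta\nabla h\|_2\le\|\eta\nabla\tilde u\|_2+o(1).
\]
Since $|u-\frac12|\le\frac12$, we have $|\nabla\tilde u|\le(1-\theta)q+\frac12|\nabla\theta|$. By \eqref{beta},
\[
(1-\theta)^2q^2\le\frac{(1-r)^2q^2}{(1-\delta)^2}\le\frac{C\min\{q,\lambda\}^2}{(1-\delta)^2}\le\frac{C\lambda F_0(q)}{(1-\delta)^2}.
\]
Use \eqref{en} and \eqref{th}, and let $j\to\infty$ and then $N\to\infty$. This gives
\[
\|\nabla h\|_2\le\frac C{1-\delta}\Big(\int\lambda F_0(|\nabla h|)\Big)^{1/2}+\frac\omega2\sqrt A.
\]
Since $\lambda F_0(|\nabla h|)\le\min\{|\nabla h|^2,\lambda|\nabla h|\}$, the first term tends to $0$ as $\lambda\to0$. Finally $\omega^2\to\alpha$ as $\delta\to0$ and $\kappa\to\alpha$. Hence $\|\nabla h\|_2^2\le\alpha A/4$.
\end{proof}

\section{Lower semicontinuity of the total negative Ricci curvature}\label{semi}

The last result is local, and completeness plays no role in it.

\begin{Theorem}\label{lsc}
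Let $g_i$ and $g$ be smooth Riemannian metrics on a manifold $M$, with $g_i\to g$ locally uniformly. Then for every $k\in\mathbb R$,
\[
\int_M(k-\rho_g)_+\,d\!\vol_g\le\liminf_{i\to\infty}\int_M(k-\rho_{g_i})_+\,d\!\vol_{g_i}.
\]
\end{Theorem}

\begin{Remark}
Stability of lower Ricci bounds under errors that tend to zero in $L^p$, $p>m/2$, was proved by Ketterer \cite{Ke} for the much weaker measured Gromov--Hausdorff convergence. For scalar curvature and uniform convergence, see \cite{HL}. In Theorem \ref{lsc} the exponent is $1$ and the error need not be small.
\end{Remark}

\begin{proof}
Let $V_i=(k-\rho_{g_i})_+$. We may assume that the right hand side is a finite limit, and that $V_i\vol_{g_i}$ converges vaguely to a measure $\mu$. It suffices to show that $\mu\ge(k-\rho_g)_+\vol_g$.

Fix $x_0\in M$ and $\vartheta\in(0,1)$, and put $L=1+4\vartheta$. Choose a smooth $f$ such that, with respect to $g$ and at $x_0$,
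\[
|\nabla f|=1,\qquad\Hess f=0,\qquad\Ric(\nabla f,\nabla f)=\rho_g.
\]
Let $\Omega\ni x_0$ be a small coordinate ball on which $|\nabla f|\le1+\vartheta$. We claim that for all $\varphi\in C_c^\infty(\Omega)$,
\begin{equation}\label{claim}
\int\varphi^2\big(k|\nabla f|^2-|\Hess f|^2-\Ric(\nabla f,\nabla f)\big)\,d\!\vol_g\le L^2\int\varphi^2\,d\mu.
\end{equation}
The bracket is continuous and equals $k-\rho_g$ at $x_0$. As $x_0$ and $\vartheta$ are arbitrary, \eqref{claim} implies that the absolutely continuous part of $\mu$ has density at least $k-\rho_g$ almost everywhere. This proves the theorem.

To prove \eqref{claim}, choose a concave profile $c<L$ with $c(q)=q$ on $[0,1+3\vartheta]$ and $c^2\le C_*q^2c'$. Constants $C_*$ are now independent of $i$. Choose $\eps=\eps_i\in(0,\frac12)$ with $\eps_i(1+\int_\Omega V_i^2)\to0$, and put $b=(1-\eps)c+\eps q$. From here on, unmarked operations refer to $g_i$, integrals are over $\Omega$, and $i$ is so large that $|\nabla f|\le1+2\vartheta$.

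Let $u\in f+W_0^{1,2}(\Omega)$ solve $\dv z=\Delta_gf$ (Proposition \ref{ell}), and let $w=u-f$. Then
\[
\int\la z-\nabla f,\nabla w\ra=-\int w\,\Delta_gf-\int\la\nabla f,\nabla w\ra.
\]
The right side would vanish if $g_i$ were replaced by $g$. By uniform convergence and the Poincar\'e inequality in $W_0^{1,1}(\Omega)$, it is therefore at most $o(1)\|\nabla w\|_1$. The map $\nabla u\mapsto y$ is monotone, and it is the identity on the ball of radius $\vartheta$ about $\nabla f$. So the integrand on the left is at least
\[
\tfrac12|\nabla w|\min\{|\nabla w|,\vartheta\}+\eps|\nabla w|^2.
\]
It follows that $\|\nabla w\|_1\to0$ and $\eps\|\nabla w\|_2^2\to0$. Hence $y\to\nabla f$ in $L^2$, and $b,c\to|\nabla f|$ in $L^2$. Also $\int qb\le C_*$ and $\int\eps qV_i\to0$. On $S=\{q>1+3\vartheta\}$ we have $q\le C_*|\nabla w|$, so $\int_Sqb\to0$.

Since $cb\le L^2+L\eps q$, integrating \eqref{boch} against $\varphi^2$ gives
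\begin{equation}\label{loc}
\int\varphi^2(D+kcb)\le L^2\int\varphi^2V_i-\int\varphi^2\la y,\nabla\Delta_gf\ra-\int\la\nabla\varphi^2,\nabla_yz\ra+o(1).
\end{equation}
By Lemma \ref{alg} and absorption, $\int\varphi^2D\le C_*$.

By \eqref{D}, $D\ge c'b'|\nabla q|^2\ge|\nabla c(q)|^2$. So $\varphi\nabla(c^2/2)$ is bounded in $L^2$, and hence converges weakly to $\varphi\nabla(|\nabla f|^2/2)$, taken with respect to $g$. The fields $\nabla_yz$ and $\nabla(c^2/2)$ agree outside $S$, and both are bounded by $C_*\sqrt{qbD}$. Thus $\varphi(\nabla_yz-\nabla(c^2/2))\to0$ in $L^1$.

Dropping $D\ge0$ in \eqref{loc} and letting $i\to\infty$, we obtain, now with respect to $g$,
\[
k\int\varphi^2|\nabla f|^2\le L^2\int\varphi^2d\mu+\int\varphi^2\Big(\tfrac12\Delta|\nabla f|^2-\la\nabla f,\nabla\Delta f\ra\Big).
\]
By Bochner's formula this is \eqref{claim}.
\end{proof}

\appendix
\section{Quasilinear equations on Riemannian manifolds}

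For each fixed $\eps>0$ our equations are uniformly parabolic or elliptic. We use only their qualitative theory, and no estimate in the paper depends on the constants of that theory.

\begin{Proposition}\label{par}
Let $b$ be smooth on $[0,T]\times[0,\infty)$, with $b(t,q)=q$ for $q\le q_0$ and $\eps\le\partial_qb\le1$, where $q_0,\eps>0$. Assume that $\partial_tb$ is bounded. For $f\in C_c^\infty(M)$ with $0\le f\le1$, the problem $\partial_tu=\dv(b(t,q)\nu)$, $u(0)=f$, has a solution which is smooth on $[0,T]\times M$ and satisfies
\[
0\le u\le1,\qquad\|u(t)\|_1\le\|f\|_1,\qquad\iint qb\le\tfrac12\|f\|_2^2.
\]
\end{Proposition}

\begin{proof}
The flux is Lipschitz and strongly monotone in $\nabla u$. The theory of monotone operators \cite[Chapter 2]{Li} gives a weak solution in $C([0,T];L^2)\cap L^2(0,T;W^{1,2})$. For convex $\Lambda\in C^{1,1}(\mathbb R)$ with $\Lambda(0)=\Lambda'(0)=0$, testing with $\Lambda'(u)$ gives
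\[
\int\Lambda(u(t))+\int_0^t\!\!\int\Lambda''(u)\,qb=\int\Lambda(f).
\]
The three bounds follow by taking $\Lambda(r)=r_-^2+(r-1)_+^2$, approximations of $|r|$, and $r^2/2$, respectively. In a chart the equation is a uniformly parabolic scalar equation in divergence form, with smooth coefficients and linear growth of the flux. Smoothness up to $t=0$ follows from the local theory in \cite[Chapter V]{LSU}.
\end{proof}

\begin{Proposition}\label{ell}
Let $b$ be a profile with $b'$ bounded above and bounded away from $0$, and let $F(q)=\int_0^qb$.

\emph{a)} Let $h$ be smooth with $0\le h\le1$ and $\nabla h\in L^2(M)$, and let $N>0$. The functional $\int F(|\nabla u|)+\frac1{2N}\int(u-h)^2$ has a unique minimizer in $h+W^{1,2}(M)$. It is smooth, satisfies $0\le u\le1$, and solves $\dv(b(q)\nu)=(u-h)/N$.

\emph{b)} Let $\Omega$ be a relatively compact coordinate ball, and let $f,\phi$ be smooth near $\overline\Omega$. Then $\dv(b(q)\nu)=\phi$ has a solution in $f+W_0^{1,2}(\Omega)$ which is smooth in $\Omega$.
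\end{Proposition}

\begin{proof}
Both problems amount to minimizing a coercive, strictly convex functional. In a), truncation to $[0,1]$ does not increase the functional, so $0\le u\le1$ by uniqueness. Interior smoothness is the De Giorgi--Nash and Schauder theory; see \cite[Chapter 4]{LU}.
\end{proof}

\begin{thebibliography}{99}
\small
\bibitem{BGL} Bakry, D., Gentil, I. \& Ledoux, M.: \emph{Analysis and geometry of Markov diffusion operators.} Springer, 2014.
\bibitem{BG} Braun, M. \& G\"uneysu, B.: \emph{Heat flow regularity, Bismut--Elworthy--Li's derivative formula, and pathwise couplings on Riemannian manifolds with Kato bounded Ricci curvature.} Electron. J. Probab. 26 (2021).
\bibitem{Bu} Buser, P.: \emph{A note on the isoperimetric constant.} Ann. Sci. \'Ecole Norm. Sup. 15 (1982), 213--230.
\bibitem{CM} Carbonaro, A. \& Mauceri, G.: \emph{A note on bounded variation and heat semigroup on Riemannian manifolds.} Bull. Austral. Math. Soc. 76 (2007), 155--160.
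\bibitem{CH} Carron, G. \& Herzlich, M.: \emph{The Huber theorem for non-compact conformally flat manifolds.} Comment. Math. Helv. 77 (2002), 192--220.
\bibitem{CR} Carron, G. \& Rose, C.: \emph{Geometric and spectral estimates based on spectral Ricci curvature assumptions.} J. Reine Angew. Math. 772 (2021), 121--145.
\bibitem{CMa} Cianchi, A. \& Maz'ya, V.: \emph{Second-order two-sided estimates in nonlinear elliptic problems.} Arch. Ration. Mech. Anal. 229 (2018), 569--599.
\bibitem{DWZ} Dai, X., Wei, G. \& Zhang, Z.: \emph{Local Sobolev constant estimate for integral Ricci curvature bounds.} Adv. Math. 325 (2018), 1--33.
\bibitem{DG} De Giorgi, E.: \emph{Su una teoria generale della misura $(r-1)$-dimensionale in uno spazio ad $r$ dimensioni.} Ann. Mat. Pura Appl. 36 (1954), 191--213.
\bibitem{Ga} Gallot, S.: \emph{Isoperimetric inequalities based on integral norms of Ricci curvature.} Ast\'erisque 157--158 (1988), 191--216.
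\bibitem{Ge} Gennaioli, L.: \emph{Sets of finite perimeter on Riemannian manifolds and stochastic completeness.} arXiv:2605.01979.
\bibitem{Gr} Grigor'yan, A.: \emph{Heat kernel and analysis on manifolds.} AMS/International Press, 2009.
\bibitem{GP} G\"uneysu, B. \& Pallara, D.: \emph{Functions with bounded variation on a class of Riemannian manifolds with Ricci curvature unbounded from below.} Math. Ann. 363 (2015), 1307--1331.
\bibitem{HL} Huang, Y. \& Lee, M.-C.: \emph{Scalar curvature lower bound under integral convergence.} arXiv:2111.05079.
\bibitem{Hu} Huber, A.: \emph{On subharmonic functions and differential geometry in the large.} Comment. Math. Helv. 32 (1957), 13--72.
\bibitem{Ke} Ketterer, C.: \emph{Stability of metric measure spaces with integral Ricci curvature bounds.} J. Funct. Anal. 281 (2021).
\bibitem{LSU} Ladyzhenskaya, O., Solonnikov, V. \& Ural'tseva, N.: \emph{Linear and quasi-linear equations of parabolic type.} AMS, 1968.
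\bibitem{LU} Ladyzhenskaya, O. \& Ural'tseva, N.: \emph{Linear and quasilinear elliptic equations.} Academic Press, 1968.
\bibitem{Le} Ledoux, M.: \emph{A simple analytic proof of an inequality by P. Buser.} Proc. Amer. Math. Soc. 121 (1994), 951--959.
\bibitem{Li} Lions, J.-L.: \emph{Quelques m\'ethodes de r\'esolution des probl\`emes aux limites non lin\'eaires.} Dunod, 1969.
\bibitem{MQ} Ma, S. \& Qing, J.: \emph{On Huber's type theorems in general dimensions.} arXiv:2012.01621.
\bibitem{MPPP} Miranda, M., Pallara, D., Paronetto, F. \& Preunkert, M.: \emph{Heat semigroup and functions of bounded variation on Riemannian manifolds.} J. Reine Angew. Math. 613 (2007), 99--119.
\bibitem{PW} Petersen, P. \& Wei, G.: \emph{Relative volume comparison with integral curvature bounds.} Geom. Funct. Anal. 7 (1997), 1031--1045.
\bibitem{Ro} Rosenau, P.: \emph{Tempered diffusion: a transport process with propagating fronts and inertial delay.} Phys. Rev. A 46 (1992), R7371--R7374.
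\bibitem{Ya} Yau, S.-T.: \emph{Harmonic functions on complete Riemannian manifolds.} Comm. Pure Appl. Math. 28 (1975), 201--228.
\bibitem{ZZ} Zhang, Q. S. \& Zhu, M.: \emph{Li--Yau gradient bounds on compact manifolds under nearly optimal curvature conditions.} J. Funct. Anal. 275 (2018), 478--515.
\end{thebibliography}

\end{document}
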